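\documentclass[oneside,10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[british]{babel}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{situ}[equation]{Situation}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem*{rmk*}{Remark}
\newcommand{\step}[1]{\medskip\noindent\textsc{Step #1.}\ }
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\depth}{depth}
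\DeclareMathOperator{\Spec}{Spec}
\begin{document}
\title{On the Bondal--Orlov Conjecture for Maximal Modification Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama and Wemyss proved that the maximal modification algebras of a Gorenstein threefold are all derived equivalent, and that if one of them is a noncommutative crepant resolution then so are the others.
We show that both statements fail in every dimension at least five.
The basic example is an open subset of the quotient of a six-dimensional affine quadric by $O(2)$.
The proof rests on a non-vanishing theorem for Euler characteristics of modifying modules in dimension five.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Maximal modification algebras were introduced by Iyama and Wemyss \cite{IW} as noncommutative counterparts of minimal models.
In dimension three they are unique up to derived equivalence.
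We show here that from dimension five onwards not even their smoothness is an invariant of the underlying ring.

Let $A$ be a normal Gorenstein domain.
A non-zero reflexive $A$-module $M$ is \emph{modifying} if $\End_A(M)$ is a maximal Cohen--Macaulay (CM) $A$-module.
It is \emph{maximal modifying} if moreover every reflexive $Z$ such that $M\oplus Z$ is modifying lies in $\add M$, the category of summands of finite sums of copies of $M$.
In that case $\End_A(M)$ is called a \emph{maximal modification algebra} (MMA).
If $M$ is modifying and $\End_A(M)$ has finite global dimension, then $\End_A(M)$ is a \emph{noncommutative crepant resolution} (NCCR) in the sense of Van den Bergh \cite{VdB}.
Every NCCR is an MMA.
The following two questions are basic to the theory.
\begin{itemize}
\item[(Q1)] If $A$ has an NCCR, is every MMA of $A$ an NCCR?
\item[(Q2)] Are all MMAs of $A$ derived equivalent?
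\end{itemize}
The second is the noncommutative Bondal--Orlov conjecture \cite[Conjecture 4.6]{VdB} extended from NCCRs to MMAs, the form in which it appears for instance in \cite{En}.
Finiteness of global dimension is a derived invariant, so a negative answer to (Q1) is also a negative answer to (Q2).

In dimension three both answers are positive, for local and for affine rings alike \cite[Proposition 1.13, Corollary 1.17]{IW}; for NCCRs the derived equivalence goes back to Iyama and Reiten \cite{IR}.
Moreover, if a threefold has an NCCR then every modifying module is a summand of a module giving one \cite[Theorem 1.19]{IW}.
An equivariant version of this theory was recently developed by Hirano \cite{Hi}.
In higher dimension, Iyama and Wemyss gave a sufficient criterion for two NCCRs to be derived equivalent \cite{IW2}, and Enomoto \cite{En} answered (Q2) positively for a class of complete local rings which can be cut down to isolated threefold singularities.
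We prove the following (Theorem \ref{main} and Corollary \ref{higher}).

\begin{thm*}
For every $d\geq5$ there are a finitely generated normal Gorenstein $\C$-domain $A$ of dimension $d$, with canonical singularities, and CM modules $T$ and $M$, each having $A$ as a summand, such that
\begin{itemize}
\item $\End_A(T)$ is an NCCR,
\item $\End_A(M)$ is an MMA of infinite global dimension.
\end{itemize}
In particular (Q1) and (Q2) have negative answers, and $M$ is not a summand of any module giving an NCCR.
The same holds for the localisation of $A$ at a suitable maximal ideal.
\end{thm*}

The five-dimensional ring is explicit.
Consider the affine quadric
\begin{equation}\tag{$\ast$}\label{quadric}
s^2=1+x_1y_1+x_2y_2+x_3y_3 .
\end{equation}
Let $\C^*$ act on the $x_i$ with weights $1,2,2$ and on the $y_i$ with the opposite weights.
Let $\sigma$ exchange $x_i$ with $y_i$ and change the sign of $s$.
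Together these generate an action of $O(2)$, and $\Spec A$ is a neighbourhood, in the quotient, of the image of the two points $x=y=0$.

\begin{rmk*}
Two cases are not settled here: dimension four, and complete local rings.
Our module $M$ ceases to be maximal after completion, and the proof exploits exactly this.
\end{rmk*}

\subsubsection*{A sketch of the proof}
The completion of $A$ at its special point is a toric singularity, with rank one reflexive modules $R_k$ indexed by $k\in\Z$.
Any five consecutive ones give an NCCR.
Up to multiplicities, the completions of our two modules are
\[
\hat T=R_{-2}\oplus R_{-1}\oplus R_0\oplus R_1\oplus R_2,\qquad\qquad
\hat M=R_{-1}\oplus R_0\oplus R_1\oplus R_3 .
\]
Thus $\hat M$ can be enlarged by adding $R_2$, or any of its iterated mutations.
We attach an integer $\chi(Z)$ to every reflexive module $Z$ over the completion, with $\chi(R_k)=k/2$ for $k$ even and $\chi(R_k)=0$ for $k$ odd.
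The theorem follows from two facts.
\begin{itemize}
\item If $Z$ is the completion of an $A$-module, then $\chi(Z)=0$.
The K-theory of \eqref{quadric} forces $\chi$ to take the same value at the two points $x=y=0$, while $\sigma$ forces it to take opposite values.
\item If $\hat M\oplus Z$ is modifying and $Z\notin\add\hat M$, then $\chi(Z)\neq0$.
This is a general statement about five-dimensional NCCRs, proved by counting dimensions in a spectral sequence.
It requires no classification of the modules $Z$.
\end{itemize}

That K-theory governs which modules descend from a completion is a familiar principle; see \cite{Th2}, and \cite{KPS} for the case of threefolds.
The second fact is a five-dimensional relative of the theorem of Dehy and Keller \cite{DK} that rigid objects in a $2$-Calabi--Yau category are determined by their index.
The duality with which its proof begins is modelled on arguments of Amiot \cite{Am} and Guo \cite{Guo}.

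\subsubsection*{Structure of the paper}
Section \ref{sec:local} contains the non-vanishing theorem and makes no reference to the example.
In Section \ref{sec:global} we construct $A$, $T$ and $M$.

\subsubsection*{Conventions}
All rings are $\C$-algebras, and all modules are finitely generated right modules.
Gradings are by $\Z$, with $E(k)_j=E_{k+j}$.
We write $[N]$ for the ideal of morphisms which factor through an object of $\add N$, and $D$ for Matlis duality.

\section{The Euler Characteristic of a Complement}\label{sec:local}

Throughout this section we fix the following data.

\begin{situ}\label{situ1}
Let $R$ be a complete local normal Gorenstein domain of dimension five with residue field $\C$.
Let $N$ and $L$ be non-zero reflexive $R$-modules, with $L$ indecomposable.
Assume that $\Lambda=\End_R(N\oplus L)$ is an NCCR and that $\End_R(L)/[N]=\C$.
\end{situ}

\begin{rmk}\label{facts}
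We shall use four standard facts, for which see \cite[Section 2]{IR} and \cite[Sections 2 and 4]{IW}.
Here $A$ is a normal Gorenstein domain which is local or finitely generated over $\C$, the module $V$ is non-zero and reflexive, and $\Gamma=\End_A(V)$.
\begin{itemize}
\item[(a)] The functor $\Hom_A(V,-)$ is an equivalence from reflexive $A$-modules to $\Gamma$-modules which are reflexive over $A$.
It identifies $\add V$ with the projective modules.
\item[(b)] There is a bimodule isomorphism $\Hom_A(\Gamma,A)\cong\Gamma$.
Hence $\Hom_\Gamma(-,\Gamma)\cong\Hom_A(-,A)$.
If $\Gamma$ is CM, then for perfect complexes $Y,Y'$ we obtain
\[
\RHom_A(\RHom_\Gamma(Y,Y'),A)\cong\RHom_\Gamma(Y',Y).
\]
\item[(c)] If $A$ is local and $\Gamma$ is an NCCR, then a non-zero $\Gamma$-module $Y$ has projective dimension $\dim A-\depth_AY$.
By (a), it follows that a module giving an NCCR is maximal modifying.
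\item[(d)] Being modifying, giving an NCCR, and lying in $\add V$ are preserved by localisation.
Each of these holds if and only if it holds after completing at every maximal ideal.
\end{itemize}
\end{rmk}

Put $P=\Hom_R(N\oplus L,L)$ and $Q=\Hom_R(N\oplus L,N)$, so that $\Lambda=P\oplus Q$.
Let $\Sigma$ be the simple top of $P$.
For a reflexive $R$-module $Z$ we define
\[
\chi(Z):=\sum_i(-1)^i\dim_\C\Ext^i_\Lambda\bigl(\Hom_R(N\oplus L,Z),\Sigma\bigr).
\]

\begin{thm}\label{nonvanishing}
In Situation \ref{situ1}, let $Z$ be a reflexive module such that $N\oplus Z$ is modifying.
If $\chi(Z)=0$, then $Z\in\add N$.
\end{thm}

The proof takes four steps.
Put $X=\Hom_R(N\oplus L,Z)$, and let $n_i=\dim\Ext^i_\Lambda(X,\Sigma)$ be the multiplicity of $P$ in the $i$-th term of the minimal projective resolution of $X$.
As $X$ has depth at least two, its projective dimension is at most three.
Thus
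\[
\chi(Z)=n_0-n_1+n_2-n_3 .
\]

\step{1}
We first draw the consequences of duality.

\begin{lem}\label{duality}
The following hold.
\begin{itemize}
\item[(i)] The dimensions of $\Ext^i_\Lambda(\Sigma,\Sigma)$ for $i=0,\dots,5$ are $1,0,m,m,0,1$, for some $m\geq0$.
\item[(ii)] $\Ext^i_\Lambda(X,Q)=0$ for $i>0$.
\item[(iii)] $\Ext^1_\Lambda(X,X)=0$, while $\Ext^2_\Lambda(X,X)$ and $\Ext^3_\Lambda(X,X)$ have the same finite dimension.
\end{itemize}
\end{lem}

\begin{proof}
A self-extension of $\Sigma$ is a module over $\Lambda/[N]=\C$, so it splits.
By Remark \ref{facts}(b) and local duality we have $\Ext^i_\Lambda(\Sigma,\Sigma)\cong D\Ext^{5-i}_\Lambda(\Sigma,\Sigma)$.
This proves (i).
For (ii), the complex $\RHom_\Lambda(X,Q)$ is the derived $R$-dual of $\Hom_\Lambda(Q,X)=\Hom_R(N,Z)$, which is CM.

For (iii), let $\mathfrak p$ be a non-maximal prime.
Since $\End_R(L)/[N]$ has finite length, $L_{\mathfrak p}\in\add N_{\mathfrak p}$.
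So $N_{\mathfrak p}$ gives an NCCR, and therefore $Z_{\mathfrak p}\in\add N_{\mathfrak p}$ and $X_{\mathfrak p}$ is projective.
Let $K=\RHom_\Lambda(X,X)$.
We have just seen that $H^i(K)$ has finite length for $i>0$.
It vanishes for $i>3$, and $H^0(K)=\End_R(Z)$ is CM.
As $K$ is isomorphic to its derived $R$-dual, dualising the truncation triangle gives a triangle
\[
\RHom_R(\tau_{>0}K,R)\longrightarrow K\longrightarrow\Hom_R(H^0(K),R).
\]
The first term has cohomology $DH^{5-i}(K)$ in degrees $i=2,3,4$ and no other, and the last term sits in degree zero.
Hence $H^1(K)=0$ and $H^2(K)\cong DH^3(K)$.
\end{proof}

\step{2}
Next we discard $Q$, by passing to the Verdier quotient
\[
\U=K^b(\proj\Lambda)/\thick(Q).
\]
We use the silting reduction theorem of Iyama and Yang \cite[Section 3]{IY}, which reads as follows.
Suppose that $Y$ and $Y'$ are perfect complexes having no positive Ext groups to or from $Q$.
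Then
\[
\Hom_\U(Y,Y')=\Hom_\Lambda(Y,Y')/[Q],\qquad
\Hom_\U(Y,Y'[i])=\Ext^i_\Lambda(Y,Y')\quad(i>0).
\]
The hypotheses of that theorem hold because morphism spaces between perfect complexes are finitely generated over $R$ and vanish for large shifts.
By Lemma \ref{duality}(ii) it applies to both $P$ and $X$.
In particular the spaces
\[
H_q:=\Hom_\U(P,P[-q])
\]
vanish for $q<0$, and $H_0=\C$.

\begin{lem}\label{ss}
Let $Y$ and $Y'$ be $\Lambda$-modules.
Let $a_i$ and $b_j$ be the multiplicities of $P$ in the terms of their minimal projective resolutions.
There is a spectral sequence converging to $\bigoplus_t\Hom_\U(Y,Y'[t])$ whose first page is the sum of the spaces
\[
\Hom_\C(\C^{a_i},\C^{b_j})\otimes H_q,\qquad\text{in total degree }t=i-j-q .
\]
The differential $d_r$ raises $i-j$ by $r$ and $q$ by $r-1$.
Moreover $d_1=0$, so every differential strictly increases $q$.
\end{lem}

\begin{proof}
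Compute morphisms in $\U$ using the dg quotient.
The stupid filtrations of the two resolutions induce a finite filtration, indexed by $i-j$, on the complex of morphisms from $Y$ to $Y'$.
In $\U$ the graded pieces of the resolutions are $P^{a_i}[i]$ and $P^{b_j}[j]$, and this gives the first page.
The differential $d_1$ is composition with the images in $\U$ of the differentials of the resolutions.
By minimality these are matrices of radical endomorphisms of $P$, which vanish in $H_0=\C$.
\end{proof}

\step{3}
Only two further spaces $H_q$ will matter.

\begin{lem}\label{negative}
We have $\dim H_1=m$ and $\dim H_2=m^2+m$.
\end{lem}

\begin{proof}
The module $\Sigma$ is right orthogonal to $\thick(Q)$, so $\Hom_\U(P,\Sigma[t])=\Ext^t_\Lambda(P,\Sigma)$, which vanishes for $t\neq0$.
Apply Lemma \ref{ss} to $P$ and $\Sigma$.
The terms are $U_{j,q}=\C^{b_j}\otimes H_q$, in degree $-j-q$, with $(b_j)=(1,0,m,m,0,1)$.
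The differentials go from $U_{j,q}$ to $U_{j-r,q+r-1}$, for $r\geq2$.

No differential arrives at $U_{2,0}$ or $U_{3,0}$.
None arrives at $U_{2,1}$ either, as $U_{4,0}=0$.
The only differential leaving $U_{2,0}$ is the only one arriving at $U_{0,1}=H_1$, so it is an isomorphism.
Likewise, as $U_{1,1}=0$, the differentials leaving $U_{2,1}$ and $U_{3,0}$ are precisely those arriving at $U_{0,2}=H_2$.
None of these three terms survives, so $\dim H_2=m\dim H_1+m$.
\end{proof}

\step{4}
Suppose that $Z\notin\add N$.
Then the identity of $X$ does not lie in $[Q]$, so $X$ is non-zero in $\U$ and not all the $n_i$ vanish.
Put $c_e=\sum_in_in_{i+e}$, which is zero for $e>3$.
We have
\begin{equation}\label{square}
\chi(Z)^2=c_0-2c_1+2c_2-2c_3 .
\end{equation}
Apply Lemma \ref{ss} with $Y=Y'=X$.
Let $V^t_q$ be the part of the first page which has total degree $t$ and involves $H_q$.
Its dimension is $c_{t+q}\dim H_q$.
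The following table contains all the terms with $t>0$, together with the terms with $t=0$ which can map to them.
\[
\begin{array}{c|cccc}
 & t=0&t=1&t=2&t=3\\ \hline
q=0&c_0&c_1&c_2&c_3\\
q=1&mc_1&mc_2&mc_3&0\\
q=2& &(m^2+m)c_3&0&0
\end{array}
\]
Differentials move one column to the right and at least one row down.
By Step 2, the abutment in degree $t>0$ is $\Ext^t_\Lambda(X,X)$.

No differential touches $V^3_0$ or $V^2_0$.
The only differential touching $V^1_0$ or $V^2_1$ is $V^1_0\to V^2_1$, and it is injective because $\Ext^1_\Lambda(X,X)=0$.
Hence
\[
\dim\Ext^2_\Lambda(X,X)=c_2+mc_3-c_1,\qquad\dim\Ext^3_\Lambda(X,X)=c_3 ,
\]
and Lemma \ref{duality}(iii) yields
\begin{equation}\label{equality}
c_1-c_2=(m-1)c_3 .
\end{equation}

No differential leaves $V^1_1$ or $V^1_2$.
As $\Ext^1_\Lambda(X,X)=0$, both must be killed by differentials coming from $V^0_0$ and $V^0_1$.
The identity of $X$ defines a non-zero element of $V^0_0$ on which all differentials vanish.
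Therefore
\[
mc_2+(m^2+m)c_3\leq(c_0-1)+mc_1 .
\]
By \eqref{equality}, this says that $2mc_3\leq c_0-1$.
Substituting \eqref{equality} into \eqref{square}, we find
\[
\chi(Z)^2=c_0-2mc_3\geq1 .
\]
This proves Theorem \ref{nonvanishing}.\qed

\section{The Two Maximal Modification Algebras}\label{sec:global}

\subsection*{The toric singularity}
We now specialise to the following ring.

\begin{situ}\label{situ2}
Let $S=\C[x_1,x_2,x_3,y_1,y_2,y_3]$, graded by
\[
\deg(x_1,x_2,x_3)=(1,2,2),\qquad\deg(y_1,y_2,y_3)=(-1,-2,-2).
\]
Let $R$ be the completion of $S_0$ at the vertex $x=y=0$.
Put $\hat S=S\otimes_{S_0}R$ and $R_k=\hat S_k$.
\end{situ}

The ring $S_0$ is a five-dimensional Gorenstein toric domain, so it has canonical singularities.
The $S_k$ are pairwise non-isomorphic reflexive modules of rank one, with $\Hom_{S_0}(S_j,S_k)=S_{k-j}$, and the same holds for the $R_k$ over $R$.
The positive weights add up to five.
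Van den Bergh's theorem on one-dimensional tori \cite[Section 8]{VdB} therefore says that the sum of any five consecutive $S_k$ gives an NCCR of $S_0$.

\begin{rmk}\label{away}
At a point of $\Spec S_0$ other than the vertex, some non-constant monomial of degree zero is a unit.
Hence some $x_i$ is a unit in the corresponding localisation of $S$.
It follows that near such a point $S_k\cong S_{k+2}$ for all $k$.
\end{rmk}

We set
\[
N=R_{-1}\oplus R_0\oplus R_1\oplus R_3,\qquad L=R_2 .
\]
Then $\Lambda=\End_R(N\oplus L)$ is an NCCR, and $L\notin\add N$.
A non-constant monomial of degree zero is divisible by some $y_i$, so as an endomorphism of $R_2$ it factors through $R_1$ or $R_0$.
Thus $\End_R(L)/[N]=\C$, and we are in Situation \ref{situ1}.

Let us compute $\chi$.
The unique maximal homogeneous ideal of $\hat S$ is generated by the regular sequence $x,y$.
So every graded $\hat S$-module $E$ has a finite graded free resolution, and graded projective modules are free.
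Let $p(E)\in\Z[t^{\pm1}]$ be the class of $E$ in the Grothendieck group, normalised by $p(\hat S(k))=t^k$.
By the Koszul resolution,
\[
p(\hat S/(y))=\kappa,\qquad p(\hat S/(x))=-t^{-5}\kappa,\qquad\text{where }\kappa=(1-t)(1-t^2)^2 .
\]
Define a linear map $\gamma\colon\Z[t^{\pm1}]\to\Z$ by
\[
\gamma(t^k)=\begin{cases}k/2&\text{if $k$ is even,}\\0&\text{if $k$ is odd.}\end{cases}
\]
It kills every multiple of $(1-t^2)^2$.
Hence, for all Laurent polynomials $g$,
\begin{equation}\label{gamma}
\gamma(\kappa g)=0,\qquad\gamma(g(t^{-1}))=-\gamma(g(t)).
\end{equation}
Finally, consider the exact functor from graded $\hat S$-modules to $\Lambda$-modules given by
\[
F(E)=\Hom_{\mathrm{gr}}\Bigl(\bigoplus_{j=-1}^3\hat S(j),E\Bigr)=\bigoplus_{j=-1}^3E_{-j}.
\]

\begin{lem}\label{chi}
For every graded $\hat S$-module $E$ we have $\sum_i(-1)^i\dim\Ext^i_\Lambda(F(E),\Sigma)=\gamma(p(E))$.
\end{lem}

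\begin{proof}
The left hand side is additive in $E$, so it equals $\gamma'(p(E))$ for some linear map $\gamma'$.
The functor $F$ kills $(\hat S/(x))(k)$ for $k\geq4$ and $(\hat S/(y))(k)$ for $k\leq-2$.
Thus $\gamma'(t^l\kappa)=0$ both for $l\geq-1$ and for $l\leq-2$.
It remains to compare $\gamma$ and $\gamma'$ on the basis $t^{-1},\dots,t^3$ of $\Z[t^{\pm1}]/(\kappa)$.
For $-1\leq k\leq3$ the module $F(\hat S(k))$ is the indecomposable projective attached to $R_k$.
So $\gamma'(t^k)$ is $1$ for $k=2$ and $0$ for the other four values, as is $\gamma(t^k)$.
\end{proof}

\subsection*{The quadric}
Let
\[
B=S[s]/(s^2-1-x_1y_1-x_2y_2-x_3y_3),\qquad\deg s=0 .
\]
This is a regular graded domain.
The involution $\sigma$ given by $x_i\leftrightarrow y_i$ and $s\mapsto-s$ exchanges $B_k$ and $B_{-k}$.
Define
\[
A^\circ=\bigl(B_0[s^{-1}]\bigr)^\sigma .
\]
Then $B_0[s^{-1}]=A^\circ\oplus A^\circ s$, and we have morphisms
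\[
\Spec A^\circ\longleftarrow\Spec B_0[s^{-1}]\longrightarrow\Spec S_0 .
\]
The one on the left is an \'etale double cover and the one on the right is \'etale.
Hence $A^\circ$ is a normal Gorenstein domain of dimension five with canonical singularities.

There are two points $o_\pm$ over the vertex of $\Spec S_0$, given by $s=\pm1$.
They are exchanged by $\sigma$, and we let $\m\subset A^\circ$ be their common image.
The completion of $B_0$ at either point is $R$.
So a graded $B$-module $E$ has two completions $\hat E_\pm$, which are graded $\hat S$-modules.
We write $p_\pm(E)=p(\hat E_\pm)$.
If $E$ is projective, these polynomials record the graded fibres of $E$ at the two points $x=y=0$ of $\Spec B$.

\begin{lem}\label{ktheory}
The image of the map $(p_+,p_-)$, defined on the Grothendieck group of graded $B$-modules, consists of the pairs of Laurent polynomials which are congruent modulo $\kappa$.
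\end{lem}

\begin{proof}
Put $B^{(i)}=B/(x_1,\dots,x_i)$ for $0\leq i\leq3$.
For $i\leq2$, once $x_{i+1}$ is inverted the equation of the quadric can be solved for $y_{i+1}$.
So $B^{(i)}[x_{i+1}^{-1}]$ is a localisation of a graded polynomial ring.
Also $B^{(3)}=\C[y]\times\C[y]$.
By equivariant homotopy invariance \cite{Th1}, the Grothendieck group of graded modules over a graded polynomial ring is generated by the twists of the ring itself.
The localisation sequences for $x_1,x_2,x_3$ now show that the Grothendieck group of $B$ is generated by the twists of
\[
B^{(0)},\quad B^{(1)},\quad B^{(2)},\quad B/(x,s-1),\quad B/(x,s+1).
\]
The first three satisfy $p_+=p_-$, and $B^{(0)}$ gives the pair $(1,1)$.
The last two give $(-t^{-5}\kappa,0)$ and $(0,-t^{-5}\kappa)$.
\end{proof}

Let $A$ be either $A^\circ[f^{-1}]$, for some $f\in A^\circ\setminus\m$, or the local ring $A^\circ_\m$.
Put $B_A=B[s^{-1}]\otimes_{A^\circ}A$.
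Every graded $B_A$-module is the localisation of a graded $B$-module, so $p_\pm$ are defined for it and are congruent modulo $\kappa$.
We identify the completion of $A$ at $\m$ with $R$ by means of the point $o_+$.

\begin{lem}\label{bundle}
For a suitable $f$ there is a graded projective module $G$ over $B_A$, where $A=A^\circ[f^{-1}]$, such that
\[
p_+(G)=t^3+3t^{-1},\qquad p_-(G)=t^{-3}+3t .
\]
\end{lem}

\begin{proof}
The difference of the two polynomials is $(t-t^{-1})^3$, which is divisible by $\kappa$.
By Lemma \ref{ktheory} and the regularity of $B$, they are of the form $p_\pm(G')-p_\pm(G'')$ for graded projective $B$-modules $G'$ and $G''$.
Both have non-negative coefficients.
So there is a graded surjection $G'/(x,y)G'\to G''/(x,y)G''$ of modules over $B/(x,y)=\C\times\C$.
Lift it to a morphism $G'\to G''$.
By Nakayama's lemma, both completions of the cokernel vanish.
Each graded piece of the cokernel therefore vanishes near $o_\pm$.
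As the cokernel is finitely generated, it is killed by some $f\in A^\circ\setminus\m$ once $s$ is inverted.
Let $G$ be the kernel of the localised morphism.
\end{proof}

Fix such $f$ and $G$, and localise $G$ further if $A=A^\circ_\m$.
The graded pieces of $B_A$ and $G$ are finitely generated $A$-modules, and we define
\[
T=(B_A)_0\oplus(B_A)_1\oplus(B_A)_2,\qquad\qquad
M=(B_A)_0\oplus(B_A)_1\oplus G_0 .
\]
Both contain $A$, as a summand of $(B_A)_0=A\oplus As$.

\begin{thm}\label{main}
The $A$-modules $T$ and $M$ are CM and maximal modifying.
The algebra $\End_A(T)$ has finite global dimension, while $\End_A(M)$ does not.
\end{thm}

\begin{proof}
Let $E$ be a graded $B_A$-module.
The pullback of the $A$-module $E_0$ along the double cover is $E_0\oplus\sigma^*E_0$.
The completion of $A$ at any maximal ideal is identified with a completion of $S_0$, and under this identification $(B_A)_k$ becomes $S_k\oplus S_{-k}$.
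So $T$ becomes a sum of copies of $S_{-2},\dots,S_2$, with all five occurring.
By Remark \ref{facts}(d), $T$ gives an NCCR.

The module $G_0$ is a summand of a sum of modules $(B_A)_k$.
By Remark \ref{away}, at every maximal ideal other than $\m$ the modules $M$ and $T$ have the same additive closure.
At $\m$, the completion of $G_0$ is $(R_3\oplus R_{-1}^{\oplus3})^{\oplus2}$, by Lemma \ref{bundle}.
Hence
\[
\add\hat M=\add N .
\]
It follows that $M$ is modifying.
As they contain $A$ as a summand, both $T$ and $M$ are CM.
The module $N$ is not maximal modifying, since $L$ can be added to it.
By Remark \ref{facts}(c) and (d), $\End_A(M)$ has infinite global dimension.

It remains to prove that $M$ is maximal.
Let $Z$ be a reflexive $A$-module such that $M\oplus Z$ is modifying.
Away from $\m$ the module $M$ gives an NCCR, so $Z$ lies in $\add M$ there.
By Theorem \ref{nonvanishing}, it suffices to show that the completion $\hat Z$ at $\m$ satisfies $\chi(\hat Z)=0$.

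Write $\tilde A=(B_A)_0$ and consider the graded $B_A$-module
\[
E=\bigoplus_{k\in\Z}\Hom_{\tilde A}\bigl((B_A)_{-k},\,Z\otimes_A\tilde A\bigr).
\]
For $Z=A$ this is $B_A$.
In general $Z$ embeds in a free module, so $E$ is finitely generated.
We have $(\hat E_+)_{-j}=\Hom_R(R_j,\hat Z)$, that is, $F(\hat E_+)=\Hom_R(N\oplus L,\hat Z)$.
By Lemma \ref{chi},
\[
\chi(\hat Z)=\gamma(p_+(E)).
\]
Since $Z$ is defined over $A$, the involution $\sigma$ acts semilinearly on $E$, reversing degrees.
Thus $p_-(E)$ is obtained from $p_+(E)$ by substituting $t^{-1}$ for $t$.
On the other hand, the two polynomials are congruent modulo $\kappa$ by Lemma \ref{ktheory}.
The identities \eqref{gamma} now give
\[
\gamma(p_+(E))=\gamma(p_-(E))=-\gamma(p_+(E)),
\]
and so $\chi(\hat Z)=0$.
\end{proof}

Higher dimensions are obtained by adjoining variables.

\begin{cor}\label{higher}
Let $A=A^\circ[f^{-1}]$ and $n\geq0$.
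Let $A'$ be either $A[z_1,\dots,z_n]$ or its localisation at $(\m,z)$.
Then $T\otimes_AA'$ gives an NCCR of $A'$, while $M'=M\otimes_AA'$ gives an MMA of infinite global dimension.
\end{cor}

\begin{proof}
Only the maximality of $M'$ needs an argument.
In the local case, replace $A$ by $A_\m$.
Put $\Gamma=\End_A(M)$ and $\Gamma'=\Gamma\otimes_AA'$.
Suppose that $M'\oplus Z$ is modifying, and let $Y=\Hom_{A'}(M',Z)$.
Both $Y$ and $\End_{\Gamma'}(Y)$ are CM, and we must show that $Y$ is projective.
By Remark \ref{facts}(c), this is true at all primes not containing $\m$.
After a translation in the variables $z$, it is enough to treat the maximal ideal $(\m,z)$.

The $\Gamma$-module $\bar Y=Y/(z)Y$ is CM over $A$.
The natural map
\[
\End_{\Gamma'}(Y)/(z)\longrightarrow\End_\Gamma(\bar Y)
\]
is bijective away from $\m$.
Both sides have depth at least two at $\m$, so it is an isomorphism, and $\End_\Gamma(\bar Y)$ is CM.
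By Remark \ref{facts}(b), $\Hom_\Gamma(\bar Y,\Gamma)$ is CM as well.
Hence $\bar Y=\Hom_A(M,\bar Z)$ for a reflexive module $\bar Z$ such that $M\oplus\bar Z$ is modifying.
By Theorem \ref{main}, $\bar Y$ is projective.
As $z$ is a regular sequence on $Y$ and on $\Gamma'$, we get $\Ext^1_{\Gamma'}(Y,W)=\Ext^1_\Gamma(\bar Y,W)=0$ for every simple module $W$ supported at $(\m,z)$.
Thus $Y$ is projective at that point too.
\end{proof}

\end{document}
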